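\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\renewcommand{\epsilon}{\varepsilon}

\def\R{\mathbb{R}}
\def\e{\epsilon}
\newcommand{\pd}{\partial}
\newcommand{\cd}{\nabla}
\newcommand{\II}{\mathrm{II}}
\newcommand{\ee}{\mathrm{e}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Convex ancient free boundary MCF in the ball: a short proof]{A short proof of the classification of convex ancient free boundary mean curvature flows in the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Bourni and Langford: up to rotations and time translations, the ball of any dimension contains exactly one non-stationary convex ancient mean curvature flow with free boundary on the sphere. The main step is an elementary $L^1$ estimate for the error in the linearized equation.
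\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A family of hypersurfaces evolves by mean curvature flow if its velocity is its mean curvature vector. The future of a closed convex solution is described by Huisken's theorem \cite{Hu84}: it contracts to a round point. To understand the past, one asks which solutions are \emph{ancient}, that is, defined for all sufficiently negative times. Such solutions are also the ones that appear when a singularity is blown up.

In the \emph{free boundary problem}, the hypersurfaces have boundary on a fixed barrier and meet it at a right angle. The graphical case was studied by Huisken \cite{Hu89} and the general theory was developed by Stahl \cite{Stahl1,Stahl2}, who showed that strictly convex solutions in a ball contract to a point of its boundary (see also Edelen \cite{Edelen}).

The convex ancient solutions were classified by Bourni and Langford, first in the disc \cite{FBCSF} and then in balls of every dimension \cite{BL}. Other convex planar domains were treated by Bourni, Burns and Catron \cite{BBC}. More recently, Bourni and Franz \cite{BF}, building on work of Choi and Mantoulidis \cite{CM}, classified the ancient solutions which emerge from a general free boundary minimal hypersurface. Their uniqueness theorem assumes backwards convergence in $C^{1,\alpha}$, together with either a decay condition or non-degeneracy of the limit. It does not apply directly in the ball, whose bisectors are degenerate.

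Our purpose is to give a short proof of the main theorem of \cite{BL}.\footnote{A \emph{free boundary hypersurface} is a smooth, compact, embedded hypersurface $M\subset\overline B{}^{n+1}$ which meets $\pd B^{n+1}$ orthogonally along $\pd M=M\cap\pd B^{n+1}\neq\emptyset$. It is \emph{convex} if $M\cap B^{n+1}$ is the relative boundary of an open convex set $\Omega\subset B^{n+1}$, and \emph{locally uniformly convex} if its second fundamental form $\II$ is positive definite. Solutions are smooth up to the boundary, and we identify a solution with its restrictions to shorter time intervals.}

\begin{theorem}\label{thm:main}
Let $n\ge1$. Free boundary mean curvature flow in $B^{n+1}$ has a convex, locally uniformly convex ancient solution $\{M_t\}_{t\in(-\infty,0)}$ with the following properties.
\begin{enumerate}
\item $M_t$ is rotationally symmetric about the $e_{n+1}$-axis.
\item $M_t\to e_{n+1}$ as $t\to0$, and $M_t\to\overline B{}^n\times\{0\}$ smoothly as $t\to-\infty$.
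\item $M_t$ is the graph of a function $u(\cdot,t)$ and, for some $A>0$,
\[
\ee^{\mu_0t}u(x,t)\to A\phi_0(x)\;\;\text{uniformly in $x$ as}\;\;t\to-\infty\,.
\]
Here $\mu_0<0$ and $\phi_0>0$ are the first eigenvalue and eigenfunction of the critical-Robin problem \eqref{eq:Robin} on $B^n$.
\end{enumerate}
Every convex, locally uniformly convex ancient solution is obtained from this one by a rotation about the origin and a translation in time.
\end{theorem}

The theorem is the combination of Propositions \ref{prop:existence}, \ref{prop:asymptotics} and \ref{prop:uniqueness}.

The idea is to extend each time slice by the cone over its boundary. The result is the graph of a convex function $u$ on $\R^n$, which satisfies the \emph{linearized} boundary condition exactly, on the \emph{fixed} sphere $\pd B^n$. If $\e$ is the Lipschitz constant of $u$, then convexity alone shows that the mean of $u$ is comparable to $\e$, and that the heat equation holds up to an error of size $\e^3$ in $L^1$. Each Fourier coefficient of $u$ therefore satisfies a scalar \textsc{ode} with a negligible error. This gives the asymptotics (3) for an \emph{arbitrary} convex ancient solution, without any curvature estimate. Uniqueness follows by comparison, and symmetry follows from uniqueness.

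Since no information about a model solution is needed, the construction can also be crude: we flow spherical caps and apply the maximum principle to a single quantity. In this way we avoid the barriers built from $\phi_0$, the estimates for $\cd H$, the power series analysis of the eigenfunctions, the Liouville theorem and the Alexandrov reflection argument of \cite{BL}. We also need neither the weighted Schauder estimates nor the Merle--Zaag lemma used in \cite{BF}. Beyond standard linear theory and the avoidance principle, we quote only Stahl's forwards-in-time results (which \cite{BL} also uses), and these only for existence.

Several ingredients are borrowed. The approximation by ``old-but-not-ancient'' solutions, the ratio of mean curvature to height, and the final comparison of time translates are from \cite{FBCSF,BL}. Cones over the boundary of a convex free boundary hypersurface were used by Lambert and Scheuer \cite{LS} and by Ghomi and Xiong \cite{GX}. Projection onto eigenfunctions, and the principle that the ground state dominates a one-sided ancient flow, are familiar from \cite{CM,CCMS,BF}. Our contribution is the estimate of Lemma \ref{lem:key} and the direct route to the theorem that it provides.

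\section{The critical-Robin boundary condition}

We write points of $\R^{n+1}$ as $X=(x,y)\in\R^n\times\R$, and use $D$ and $\Delta$ for the gradient and Laplacian of $\R^n$. The unit normal $\nu$ of a convex hypersurface points into $\Omega$, so that $H\ge0$ and the velocity of the flow is $H\nu$. Rotational symmetry means invariance under $O(n)$. When $n=1$, integrals over $\pd B^n$ are sums.

\subsection{The spectrum}

The critical-Robin eigenvalue problem is
\begin{equation}\label{eq:Robin}
-\Delta\phi=\mu\phi\;\;\text{in}\;\;B^n\,,\qquad x\cdot D\phi=\phi\;\;\text{on}\;\;\pd B^n\,.
\end{equation}
We need only the facts which hold for every Robin problem. There is an orthonormal basis $\{\phi_k\}_{k\ge0}$ of $L^2(B^n)$ consisting of eigenfunctions in $C^\infty(\overline B{}^n)$, the eigenvalues satisfy $\mu_0<\mu_1\le\mu_2\le\dots$, and $\phi_0>0$ on $\overline B{}^n$. Moreover, $\mu_0$ is the minimum of $\int_{B^n}|D\phi|^2-\int_{\pd B^n}\phi^2$ over $\phi\in H^1(B^n)$ of unit $L^2$ norm. Testing with a constant shows that $\mu_0<0$.

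\subsection{The conical extension}

Let $M$ be a convex free boundary hypersurface, bounding the region $\Omega$. The sets
\[
K\doteqdot\{sX:X\in\Omega,\ s>0\}\;\;\text{and}\;\;\widehat\Omega\doteqdot\{sX:X\in\Omega,\ s\ge1\}
\]
are open and convex, and they agree outside $B^{n+1}$.

\begin{lemma}\label{lem:cone}
We have $0\notin K$, $\pd K\cap\pd B^{n+1}=\pd M$ and $\widehat\Omega\cap B^{n+1}=\Omega$.
\end{lemma}
\begin{proof}
The tangent hyperplane at a point of $\pd M$ passes through the origin and does not meet $\Omega$. So $K$ contains neither the origin nor any point of $\pd M$. Since $M$ is transverse to the sphere, $\Sigma\doteqdot(\overline\Omega\cap\pd B^{n+1})\setminus\pd M$ is a non-empty open subset of the sphere with boundary $\pd M$, and $\Sigma\subset K$. The set $K\cap\pd B^{n+1}$ is the radial projection of $\Omega$, so it is connected. As it contains $\Sigma$ and misses $\pd M$, it equals $\Sigma$. This proves the second claim. It also shows that $X/|X|\in\overline\Omega$ whenever $X\in\Omega$. By convexity, the segment $[X,X/|X|)$ then lies in $\Omega$, which is the third claim.
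\end{proof}

Thus $\pd\widehat\Omega$ is the union of $M$ and $\{sp:p\in\pd M,\ s\ge1\}$. These two smooth pieces are tangent along $\pd M$, by the free boundary condition. Suppose now that
\begin{equation}\label{eq:position}
e_{n+1}\in K\subset\{y>0\}\,.
\end{equation}
Then $K$ and $\widehat\Omega$ contain the upper end of every vertical line, so
\[
K=\{y>g(x)\}\;\;\text{and}\;\;\widehat\Omega=\{y>u(x)\}
\]
for convex functions $g,u:\R^n\to[0,\infty)$. The function $g$ is homogeneous of degree one and smooth away from the origin. The hypersurface $M$ is the graph of $u$ over
\[
U\doteqdot\{x:|x|^2+u(x)^2\le1\}\subset\overline B{}^n\,,
\]
and $u=g$ outside $U$. In particular, $u$ is $C^1$ and piecewise smooth, hence $C^{1,1}$, and the divergence theorem applies to $Du$. Set
\[
\e\doteqdot\max_{\pd B^n}u\;\;\text{and}\;\;\rho\doteqdot(1+\e^2)^{-1/2}\,.
\]

\begin{lemma}\label{lem:graph}
If \eqref{eq:position} holds, then $B^n_\rho\subset U$ and
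\begin{equation}\label{eq:exact}
x\cdot Du=u\;\;\text{on}\;\;\pd B^n\,.
\end{equation}
Moreover, there is a unit vector $z\in\R^n$ such that
\begin{equation}\label{eq:Harnack}
|Du|\le\e\;\;\text{and}\;\;\e\max\{z\cdot x,0\}\le u\le\e\;\;\text{in}\;\;\overline B{}^n\,.
\end{equation}
\end{lemma}
\begin{proof}
Since $u=g$ for $|x|\ge1$, Euler's identity gives \eqref{eq:exact}. Outside $U$ we have $u=g\le\e|x|$, and hence $1<(1+\e^2)|x|^2$. So $B^n_\rho\subset U$. A convex function which is at most $\e|x|$ for $|x|\ge1$ satisfies $|Du|\le\e$ everywhere and $u\le\e$ in $\overline B{}^n$. Finally, choose $z\in\pd B^n$ with $u(z)=\e$. Then $z\cdot Du(z)=\e\ge|Du(z)|$, so $Du(z)=\e z$. Convexity gives $u(x)\ge\e z\cdot x$, and we already know that $u\ge0$.
\end{proof}

\section{Existence}

We use the following results on the flow forwards in time.

\begin{theorem}[Stahl \cite{Stahl1,Stahl2}]\label{thm:Stahl}
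\leavevmode
\begin{enumerate}
\item[(i)] A convex free boundary hypersurface with $\II>0$ up to the boundary is the initial datum of a unique maximal solution. This solution is $C^2$ in space up to the initial time and smooth afterwards. It stays convex, with $\II>0$, and contracts to a point of $\pd B^{n+1}$ in finite time.
\item[(ii)] If a solution satisfies $|\II|\le\Lambda$ during $[t-1,t]$, then $|\cd^k\II|\le C(n,k,\Lambda)$ on $M_t$, up to the boundary, for every $k$.
\end{enumerate}
\end{theorem}

We also recall (see \cite{Hu84,Stahl2}) that, along any smooth solution,
\begin{equation}\label{eq:evolution}
\begin{aligned}
(\pd_t-\Delta_{M_t})y&=0\,,&(\pd_t-\Delta_{M_t})H&=|\II|^2H&&\text{in}\;\;M_t\,,\\
X\cdot\cd y&=y\,,&X\cdot\cd H&=H&&\text{on}\;\;\pd M_t\,.
\end{aligned}
\end{equation}

\subsection{Old-but-not-ancient solutions}

Set $\theta_*\doteqdot\frac1{5n}$. For $\sigma\in(0,\theta_*)$, the spherical cap
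\[
\{X\in\overline B{}^{n+1}:|X-\csc\sigma\,e_{n+1}|=\cot\sigma\}
\]
meets $\pd B^{n+1}$ orthogonally at height $\sin\sigma$. On it, $H=n\tan\sigma$ and $\tan\frac\sigma2\le y\le\sin\sigma$, so that
\begin{equation}\label{eq:initial}
n\le\frac Hy\le\frac{2n}{1-\tan^2\frac\sigma2}\le3n\,.
\end{equation}

Let $\{M_t\}$ be the solution which starts from this cap at time $\alpha$. It is rotationally symmetric, by uniqueness, and the regions $\Omega_t$ decrease. So $y>0$ on $M_t$, condition \eqref{eq:position} holds, and the final point is $e_{n+1}$. Denote the height of $\pd M_t$ by $\sin\theta(t)$. Then $M_t$ is the graph of a convex radial function $u$ over $\{|x|\le\cos\theta\}$, with
\begin{equation}\label{eq:radial}
|x|\tan\theta\le u\le\sin\theta\;\;\text{and}\;\;|Du|\le\tan\theta\,.
\end{equation}
The angle $\theta$ increases from $\sigma$ to $\frac\pi2$ at the rate $\theta'=H|_{\pd M_t}$. We choose $\alpha=\alpha_\sigma<0$ so that $\theta(0)=\theta_*$.

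\begin{lemma}\label{lem:speed}
For $t\in[\alpha_\sigma,0]$,
\begin{equation}\label{eq:speed}
ny\le H\le4ny\;\;\text{and}\;\;\theta_*\ee^{4nt}\le\theta(t)\le\theta_*\ee^{nt/2}\,.
\end{equation}
In particular, $\alpha_\sigma\to-\infty$ as $\sigma\to0$.
\end{lemma}
\begin{proof}
By \eqref{eq:evolution}, the ratio $Q\doteqdot H/y$ satisfies $X\cdot\cd Q=0$ on $\pd M_t$ and
\[
(\pd_t-\Delta_{M_t})Q-2\cd\log y\cdot\cd Q=|\II|^2Q\,.
\]
Since $|\II|\le H$, the right hand side lies between $0$ and $Q^3\sin^2\theta$. The maximum principle and \eqref{eq:initial} thus give $n\le Q\le q$ for as long as $q$ is finite, where $q'=q^3\sin^2\theta$ and $q(\alpha)=3n$. The lower bound implies that $\theta'\ge n\sin\theta$, so
\[
q^{-2}=\frac1{9n^2}-2\int_\alpha^t\sin^2\theta\ge\frac1{9n^2}-\frac2n\int_\alpha^t\theta\theta'\ge\frac1{9n^2}-\frac{\theta_*^2}n\ge\frac1{16n^2}
\]
for $t\le0$. This proves the first claim. At the boundary it gives $\frac n2\theta\le\theta'\le4n\theta$, and integration proves the second. Taking $t=\alpha_\sigma$, we obtain $\theta_*\ee^{4n\alpha_\sigma}\le\sigma$.
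\end{proof}

\subsection{Taking the limit}

\begin{proposition}\label{prop:existence}
There is a convex, locally uniformly convex ancient solution which satisfies \eqref{eq:position} at all times and has properties (1) and (2) of Theorem \ref{thm:main}.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:speed}, $|\II|\le4n$ for $t\le0$. Theorem \ref{thm:Stahl}(ii) and \eqref{eq:radial} therefore bound all derivatives of $u$ and $\theta$ for $t\in[\alpha_\sigma+1,0]$, independently of $\sigma$ and $t$. Along a sequence $\sigma\to0$, the flows converge smoothly on compact time intervals to a convex, rotationally symmetric solution $\{M_t\}_{t\le0}$. The limit obeys the same derivative bounds, as well as \eqref{eq:radial} and \eqref{eq:speed}. Since $\theta(t)\to0$ as $t\to-\infty$, interpolation shows that $M_t$ converges smoothly to $\overline B{}^n\times\{0\}$.

We claim that $\II>0$ up to the boundary for $t<0$. As $u$ is smooth and $u\ge|x|\tan\theta$ with $\theta>0$, we have $u>0$, and hence $H>0$. This proves the claim if $n=1$, so let $n\ge2$. The point on the axis is umbilic, so $\II>0$ there. Writing $r=|x|$, convexity then gives $u_r>0$ for $r>0$. Thus, of the two principal curvatures
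\[
\kappa=\frac{u_{rr}}{(1+u_r^2)^{3/2}}\;\;\text{and}\;\;\hat\kappa=\frac{u_r}{r(1+u_r^2)^{1/2}}\,,
\]
only $\kappa$ could vanish. An interior zero would be a spacetime minimum of $u_{rr}$. Differentiating $u_t=\frac{u_{rr}}{1+u_r^2}+\frac{n-1}ru_r$ twice, we would find there that
\[
0=u_{rrt}=\frac{u_{rrrr}}{1+u_r^2}+\frac{2(n-1)u_r}{r^3}>0\,.
\]
At a boundary zero we would have $\kappa_r\le0$ and $\hat\kappa_r=(\kappa-\hat\kappa)/r<0$. Then $H_r<0$, whereas $X\cdot\cd H=H>0$. The claim follows.

Theorem \ref{thm:Stahl}(i), applied to $M_{-1}$, now continues the solution until it contracts to a point. The continuation is rotationally symmetric and lies in $\{y>0\}$, so it satisfies \eqref{eq:position} and the point is $e_{n+1}$. We translate time so that this point is reached at $t=0$.
\end{proof}

\section{Uniqueness}

In this section, $\{M_t\}$ is an arbitrary convex, locally uniformly convex ancient solution. Since $H\ge0$, the regions $\Omega_t$ and their cones $K_t$ decrease as $t$ increases.

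\subsection{Backwards convergence}

\begin{lemma}\label{lem:position}
After a rotation about the origin, there is a time $t_0$ such that $K_t$ satisfies \eqref{eq:position} for all $t\le t_0$.
\end{lemma}
\begin{proof}
The union $K_{-\infty}\doteqdot\bigcup_tK_t$ is an open convex cone which omits the origin. It meets its dual cone
\[
K^*\doteqdot\{Z:Z\cdot X\ge0\;\text{for all}\;X\in K_{-\infty}\}\,.
\]
Otherwise, some $Z\ne0$ would separate the two, with $Z\cdot X\ge0\ge Z\cdot Y$ for all $X\in K_{-\infty}$ and $Y\in K^*$. The first inequality says that $Z\in K^*$, and the second then gives $|Z|^2\le0$. Now rotate a unit vector of $K_{-\infty}\cap K^*$ to $e_{n+1}$.
\end{proof}

For $t\le t_0$, we thus have the function $u(\cdot,t)$, the domain $U_t$, and the numbers $\e(t)$ and $\rho(t)$ of Lemma \ref{lem:graph}. The function $\e$ is non-decreasing, and it is positive since $M_t$ is not flat. Below, $c$ and $C$ denote positive constants which are independent of $t\le t_0$, as are the constants implicit in $O(\cdot)$.

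Denote by $w$ the function which equals $u_t$ in $U_t$ and vanishes elsewhere. The following estimate is the heart of the proof.

\begin{lemma}\label{lem:key}
For all $t\le t_0$,
\[
\int_{B^n}w\ge c\e\;\;\text{and}\;\;\int_{B^n}|\Delta u-w|\le C\e^3\,.
\]
\end{lemma}
\begin{proof}
In $U_t$, the flow equation reads
\[
u_t=\Delta u-\frac{D^2u(Du,Du)}{1+|Du|^2}\,.
\]
Convexity gives $0\le D^2u(Du,Du)\le|Du|^2\Delta u$. Since $|Du|\le\e$, we obtain
\[
\rho^2\Delta u\le u_t\le\Delta u\;\;\text{in}\;\;U_t\,.
\]
In particular, $0\le w\le\Delta u$ almost everywhere in $B^n$.

Set $m\doteqdot\int_{\pd B^n}u$. By \eqref{eq:Harnack}, $c\e\le m\le C\e$, and by \eqref{eq:exact}, $\int_{B^n}\Delta u=m$. Outside $U_t\supset B^n_\rho$, the function $u$ agrees with the convex function $g$. Since $g$ is homogeneous, the flux of $Dg$ through $\pd B^n_r$ is $r^{n-1}m$. Hence
\[
\int_{B^n\setminus U_t}\Delta u\le\int_{B^n\setminus B^n_\rho}\Delta g=(1-\rho^{n-1})m\,.
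\]
It follows that
\[
\int_{B^n}w\ge\rho^2\int_{U_t}\Delta u\ge\rho^{n+1}m
\]
and
\[
\int_{B^n}|\Delta u-w|=m-\int_{B^n}w\le(1-\rho^{n+1})m\,.
\]
As $\rho\ge\rho(t_0)$ and $1-\rho^{n+1}\le\frac{n+1}2\e^2$, both claims follow.
\end{proof}

Given $\phi\in C^\infty(\overline B{}^n)$, consider the weighted volume
\[
V_\phi(t)\doteqdot\int_{B^n}\phi\,\min\Big\{u,\sqrt{1-|x|^2}\Big\}
\]
of the part of the upper half-ball which lies below $M_t$. The first variation formula for volume gives
\begin{equation}\label{eq:volume}
V_\phi'=\int_{M_t}\phi(x)H=\int_{B^n}\phi w\,.
\end{equation}
The minimum differs from $u$ only outside $B^n_\rho$, and there by at most $\e$. Since $|B^n\setminus B^n_\rho|\le C\e^2$, we also have
\begin{equation}\label{eq:moment}
V_\phi=\int_{B^n}\phi u+O(\e^3)\,.
\end{equation}

\begin{lemma}\label{lem:backwards}
We have $\int_{-\infty}^{t_0}\e\,dt<\infty$, and $\e(t)\to0$ as $t\to-\infty$.
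\end{lemma}
\begin{proof}
Take $\phi=1$. Then $0\le V_\phi\le|B^{n+1}|$, while $V_\phi'\ge c\e$ by Lemma \ref{lem:key}. So $\e$ is integrable. Being monotone, it tends to zero.
\end{proof}

\subsection{Asymptotics for the height}

\begin{proposition}\label{prop:asymptotics}
Suppose that \eqref{eq:position} holds for all $t\le t_0$. There is a constant $A\in(0,\infty)$ such that
\[
\ee^{\mu_0t}u(\cdot,t)\to A\phi_0\;\;\text{uniformly on $\overline B{}^n$ as}\;\;t\to-\infty\,.
\]
\end{proposition}
\begin{proof}
Set $a_k\doteqdot V_{\phi_k}$. Since $u$ and $\phi_k$ satisfy the same boundary condition, Green's formula gives $\int_{B^n}\phi_k\Delta u=-\mu_k\int_{B^n}\phi_ku$. So \eqref{eq:volume}, Lemma \ref{lem:key} and \eqref{eq:moment} yield, for each fixed $k$,
\begin{equation}\label{eq:ODE}
a_k'+\mu_ka_k=O(\e^3)\;\;\text{and}\;\;a_k=O(\e)\,.
\end{equation}

Consider first $k=0$. As $\phi_0>0$ and $\e\to0$, it follows from \eqref{eq:Harnack} and \eqref{eq:moment} that $a_0\ge c\e$ for all sufficiently negative $t$. Therefore
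\[
(\log a_0+\mu_0t)'=O(\e^2)\,,
\]
which is integrable by Lemma \ref{lem:backwards}. We conclude that $\ee^{\mu_0t}a_0$ has a limit $A\in(0,\infty)$ as $t\to-\infty$, and that $\e\le C\ee^{-\mu_0t}$.

Now let $k\ge1$. Since $\mu_k>\mu_0$, we have $\ee^{\mu_kt}a_k=O(\ee^{(\mu_k-\mu_0)t})\to0$ as $t\to-\infty$. By \eqref{eq:ODE},
\[
(\ee^{\mu_kt}a_k)'=O\big(\ee^{(\mu_k-3\mu_0)t}\big)\,,
\]
where $\mu_k-3\mu_0>0$. Integrating from $-\infty$ gives $a_k=O(\ee^{-3\mu_0t})$, so $\ee^{\mu_0t}a_k\to0$.

By \eqref{eq:moment}, each Fourier coefficient of $\ee^{\mu_0t}u(\cdot,t)$ thus converges to the corresponding coefficient of $A\phi_0$. By \eqref{eq:Harnack} and the bound $\e\le C\ee^{-\mu_0t}$, these functions are uniformly bounded and uniformly Lipschitz. The Arzel\`a--Ascoli theorem now shows that they converge uniformly to $A\phi_0$.
\end{proof}

Applied to the solution of Proposition \ref{prop:existence}, this proves property (3) of Theorem \ref{thm:main}.

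\subsection{Uniqueness}

Recall the avoidance principle: two free boundary flows in the ball which are disjoint at one time stay disjoint for as long as both exist. (The strong maximum principle excludes a first contact in the interior, and the Hopf lemma excludes one at the boundary.)

\begin{proposition}\label{prop:uniqueness}
Any two convex, locally uniformly convex ancient solutions in $B^{n+1}$ coincide after a rotation about the origin and a translation in time.
\end{proposition}
\begin{proof}
Rotate the solutions $\{M_t\}$ and $\{\tilde M_t\}$ as in Lemma \ref{lem:position}. Translating time by $\tau$ multiplies the constant in Proposition \ref{prop:asymptotics} by $\ee^{-\mu_0\tau}$, so we may arrange that $A=1$ for both. For any $\tau>0$, we then have
\[
\ee^{\mu_0t}\big(\tilde u(\cdot,t+\tau)-u(\cdot,t)\big)\to(\ee^{-\mu_0\tau}-1)\phi_0>0
\]
uniformly on $\overline B{}^n$ as $t\to-\infty$. So $\tilde M_{t+\tau}$ lies strictly above $M_t$ for all sufficiently negative $t$. By the avoidance principle, $\tilde\Omega_{t+\tau}\subset\Omega_t$ whenever both are defined. Letting $\tau\to0$ gives $\tilde\Omega_t\subset\Omega_t$, and exchanging the two solutions gives equality.
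\end{proof}

\begin{thebibliography}{99}

\bibitem{BBC}
{\sc Bourni, T., Burns, N., and Catron, S.}
Classification of convex ancient solutions to free boundary curve shortening flow in convex domains.
arXiv:2404.08824.

\bibitem{BF}
{\sc Bourni, T., and Franz, G.}
Ancient solutions to free boundary mean curvature flow.
arXiv:2602.08850.

\bibitem{FBCSF}
{\sc Bourni, T., and Langford, M.}
Classification of convex ancient free-boundary curve-shortening flows in the disc.
{\em Anal. PDE 16}, 9 (2023). arXiv:2111.06051.

\bibitem{BL}
{\sc Bourni, T., and Langford, M.}
Classification of convex ancient free boundary mean curvature flows in the ball.
{\em Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 26} (2025), 581--603. arXiv:2204.06710.

\bibitem{CCMS}
{\sc Chodosh, O., Choi, K., Mantoulidis, C., and Schulze, F.}
Mean curvature flow with generic initial data.
{\em Invent. Math. 237} (2024). arXiv:2003.14344.

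\bibitem{CM}
{\sc Choi, K., and Mantoulidis, C.}
Ancient gradient flows of elliptic functionals and Morse index.
{\em Amer. J. Math. 144} (2022). arXiv:1902.07697.

\bibitem{Edelen}
{\sc Edelen, N.}
Convexity estimates for mean curvature flow with free boundary.
{\em Adv. Math. 294} (2016), 1--36.

\bibitem{GX}
{\sc Ghomi, M., and Xiong, C.}
Nonnegatively curved hypersurfaces with free boundary on a sphere.
{\em Calc. Var. Partial Differential Equations 58} (2019). arXiv:1707.03323.

\bibitem{Hu84}
{\sc Huisken, G.}
Flow by mean curvature of convex surfaces into spheres.
{\em J. Differential Geom. 20} (1984), 237--266.

\bibitem{Hu89}
{\sc Huisken, G.}
Non-parametric mean curvature evolution with boundary conditions.
{\em J. Differential Equations 77} (1989), 369--378.

\bibitem{LS}
{\sc Lambert, B., and Scheuer, J.}
The inverse mean curvature flow perpendicular to the sphere.
{\em Math. Ann. 364} (2016), 1069--1093.

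\bibitem{Stahl1}
{\sc Stahl, A.}
Regularity estimates for solutions to the mean curvature flow with a Neumann boundary condition.
{\em Calc. Var. Partial Differential Equations 4} (1996), 385--407.

\bibitem{Stahl2}
{\sc Stahl, A.}
Convergence of solutions to the mean curvature flow with a Neumann boundary condition.
{\em Calc. Var. Partial Differential Equations 4} (1996), 421--441.

\end{thebibliography}

\end{document}
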